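# Faster than Monte Carlo in High Dimensions by Adaptive Scrambling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Mukherjee [4] found the variance order of scrambled geometric nets on a product of $s$ spaces and proved a central limit theorem. The resulting gain over Monte Carlo is asymptotic for fixed $s$. We show that the Monte Carlo rate can be beaten with only polynomial dependence on $s$, by balancing the random digits against sections of the integrand. This gives an unbiased rule with positive weights. For every function of finite Hardy–Krause variation $V(f)$ on $[0,1]^s$, its root mean squared error from an expected $n$ evaluations is at most $CV(f)(s\log n)^{5/4}n^{-3/4}$, with $C$ absolute. No rule whose nodes and weights are independent of $f$ has such a bound with an exponent above $1/2$. The exponent $3/4$ holds on a much larger class, defined by a factorization norm, and is minimax optimal there. A variant runs in nearly linear time, and replicates give asymptotically valid confidence intervals.

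## 1. Introduction

Quasi-Monte Carlo methods aim to improve on the error $n^{-1/2}$ of plain Monte Carlo, and they are often applied in high dimensions. We consider a product $\mathcal X^{1:s}=\prod_{j=1}^s\mathcal X^{(j)}$ of spaces of unit volume, such as intervals or triangles, and estimate
$$\mu=\int_{\mathcal X^{1:s}}f(x)\,dx\qquad\text{by}\qquad \hat\mu=\sum_i w_if(x_i).$$

The scrambled geometric nets of Basu and Owen [5] extend Owen's scrambled nets [23] to such domains. Building on Loh [18], Basu and Mukherjee [4] showed, under smoothness and nondegeneracy conditions, that the estimator is asymptotically normal with variance of order $n^{-1-2/d}(\log n)^{s-1}$. Here $d$ is the dimension of a factor. On the cube, the Koksma–Hlawka inequality gives the error $O(V(f)(\log n)^{s-1}/n)$.

These rates say little when $n$ is only a power of $s$. In that range Heinrich, Novak, Wasilkowski and Woźniakowski [13] give the bound $CV(f)\sqrt{s/n}$, which has the Monte Carlo exponent. Dick [9] recently proved that quasi-Monte Carlo rules cannot improve this exponent, whatever power of $s$ is allowed. The same obstruction holds for randomized rules (Theorem 3(b) below). The usual response is to assume that the variables have decreasing importance [26].

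Our main result removes the obstruction with no such assumption. We construct an unbiased rule, whose nodes and weights depend on observed values of $f$, such that
$$\big(\mathbb E(\hat\mu-\mu)^2\big)^{1/2}\le C\,V(f)\,\frac{(s\log n)^{5/4}}{n^{3/4}}. \tag{1}$$
All evaluations of $f$ are counted in $n$. A variant reaches error $\varepsilon V(f)$ at a total cost of $\varepsilon^{-4/3}$ times a polynomial in $s$ and $\log(1/\varepsilon)$, where Monte Carlo needs $\varepsilon^{-2}$. We know of no earlier algorithm for this class with a cost exponent below $2$ and polynomial dependence on $s$.

A scrambled net has random digits, constrained so that certain cells receive equal numbers of points. We also choose digits at random, one position at a time. Our constraints preserve the integrals of random sections of $f$. They require no knowledge of the structure of $f$, and the errors made at different positions are orthogonal.

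Section 2 states the results and Section 3 gives the construction. The variance bound is proved in Section 4 and applied to specific classes in Section 5. Sections 6, 7 and 8 treat the running time, the lower bounds and asymptotic normality. Section 9 discusses limitations. Three lemmas are proved in the appendices.

Several earlier methods are related to ours. Krieg [14], Chen, Xu and Zhang [6], and Goda and Krieg [11] obtain randomized bounds in high dimensions from smoothness or from conditions on Fourier coefficients. Bansal and Jiang [3] use discrepancy algorithms to build nodes that do not depend on $f$. Query learners such as [12] can supply control variates for particular Boolean classes.

Closest in spirit is tensor-train cross interpolation [22], which also evaluates $f$ on pairs of prefixes and suffixes and is used for integration [10]. Its error bounds depend on finding suitable pivots, for example those of maximal volume [25]. Reducing a weighted sample while preserving prescribed integrals is the idea of the cube method [8] and of recombination [17]. Array-RQMC [15] also advances a population step by step, but needs a known state variable.

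## 2. Main Results

Throughout, $C$ denotes an absolute constant that may change between occurrences. We write $|\cdot|$ for the Euclidean norm or the cardinality of a set, $\|\cdot\|_p$ for the norm of $L^p(\mathcal X^{1:s})$, and RMSE for root mean squared error.

### 2.1. Integrands of bounded factorization norm

Each factor carries a convergent recursive $2$-fold split (see Section 3). A uniform point of $\mathcal X^{1:s}$ is then generated by $s$ independent sequences of fair bits.

Fix a depth $K\ge1$ and put $D=sK$. List the first $K$ bits of $x_1$, then the first $K$ bits of $x_2$, and so on, to form a word $\omega\in\{0,1\}^D$. A *step function* is a function of $\omega$ alone. Its $t$-th *unfolding* is the $2^t\times2^{D-t}$ matrix of its values, with rows indexed by the first $t$ bits.

**Definition 1.** The factorization norm $\gamma_2(M)$ of a real matrix is the least $\gamma$ for which there are vectors satisfying
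$$M_{vy}=\langle a_v,b_y\rangle,\qquad |a_v|\le\gamma,\qquad |b_y|\le1.$$
For a step function $g$, let $\Gamma(g)$ be the largest factorization norm of its unfoldings, over $0\le t\le D$.

Since $\gamma_2$ is a norm (see [16]), so is $\Gamma$. It dominates the supremum norm, and it places no restriction on the ranks of the unfoldings.

We choose one representative point for each level $K$ cell of each factor. Let $f_K$ be the step function obtained by evaluating $f$ at these representatives.

### 2.2. Upper bound on variance

*Adaptive scrambling*, defined in Section 3, takes a positive multiple $k$ of $4$ and a *pilot* function $h$ that it may evaluate. It returns a random probability measure $Q$ with finite support, and we set $\hat\mu=Qf=\int f\,dQ$. The pilot is $f$ unless stated otherwise.

**Theorem 1.** *For every pilot, $\mathbb E\,Q\phi=\int\phi$ for all integrable $\phi$. The expected number of pilot evaluations plus nodes of $Q$ is at most $16Dk^2$. If the pilot is $f\in L^2$, then for every step function $g$,*
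$$\operatorname{Var}(\hat\mu)\le\frac{513\,D}{k^2}\,\|f-g\|_2^2+\frac{256\,D}{k^3}\,\Gamma(g)^2. \tag{2}$$

The algorithm is not given $g$ or its factorizations. Adding a constant to $f$ changes neither $Q$ nor the error.

For a budget $n\ge256D$, take the largest admissible $k$ with $16Dk^2\le n$. Then (2) gives
$$\operatorname{RMSE}(\hat\mu)\le C\inf_g\Big\{D\,n^{-1/2}\|f-g\|_2+D^{5/4}n^{-3/4}\,\Gamma(g)\Big\}. \tag{3}$$
In particular, the RMSE is at most $CD$ times that of Monte Carlo for every $f\in L^2$.

In the following corollaries $K=\lceil\log_2(s^2n^3)\rceil$ and $n\ge256D$, so that $D\le Cs\log n$.

**Corollary 1.** *If $f$ has finite Hardy–Krause variation $V(f)$ on $[0,1]^s$, then (1) holds.*

**Corollary 2.** *Let $f(x)=\int1\{\theta\cdot x\ge\beta\}\,d\nu(\theta,\beta)$ on $[0,1]^s$, where the signed measure $\nu$ has total variation at most $B$. Then*
$$\operatorname{RMSE}(\hat\mu)\le CB\,(s\log n)^{9/4}n^{-3/4}.$$

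This covers networks with one hidden layer, an activation of bounded variation and $\ell^1$-bounded outer weights. The width and the inner weights are arbitrary.

**Corollary 3.** *Suppose that all level $l$ cells have diameter at most $C_02^{-l/2}$, for every $l$, as for the standard split of a triangle. Let $f(x)=\int\prod_{j=1}^sf_{\theta,j}(x_j)\,d\nu(\theta)$, where $\nu$ has total variation at most $B$, and each $f_{\theta,j}$ is bounded by $1$ and $\Lambda$-Lipschitz. Then*
$$\operatorname{RMSE}(\hat\mu)\le CB(1+C_0\Lambda)\,(s\log n)^{5/4}n^{-3/4}.$$

### 2.3. Running time

The algorithm of Theorem 1 solves $2D$ convex quadratic programs, each with at most $12k$ variables on average. If a bound on $\Gamma$ is known, these can be avoided. We count real arithmetic operations.

**Theorem 2.** *Let $k\ge48$. Suppose that the pilot is a step function $g$ and that a number $B\ge\Gamma(g)$ is given. A variant of adaptive scrambling returns a random probability measure $Q$ with $\mathbb E\,Q\phi=\int\phi$ for all integrable $\phi$, and*
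$$\operatorname{Var}(Qg)\le CB^2D\,k^{-3}\log k.$$
*In expectation it uses $O(Dk^2)$ pilot evaluations and nodes. Apart from forming these points and evaluating at them, it uses $O(Dk^2\log^{10}k)$ expected operations.*

**Remark 1.** Jensen's inequality and unbiasedness give
$$\mathbb E|Q\phi|^p\le\|\phi\|_p^p\qquad(p\ge1). \tag{4}$$
Hence the RMSE of $Qf$ exceeds that of $Qf_K$ by at most $\|f-f_K\|_2$. Take the pilot $f_K$, or $f_K-f(1,\dots,1)$ in Corollary 1. By the estimates of Section 5, all three corollaries then hold for the fast variant, with $O(n)$ expected evaluations and an extra factor $\sqrt{\log n}$ in the error.

### 2.4. Lower bounds

**Theorem 3.** *Let $n$ be a positive integer.*

*(a) Let $2^D\ge2n$. Every randomized algorithm, adaptive or not, that uses at most $n$ evaluations in expectation has RMSE at least $n^{-3/4}/4$ for some step function $g$ with $\Gamma(g)\le1$.*

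*(b) Let $\binom sq\ge2n$. Consider a random rule $\sum_{i\le N}w_if(x_i)$ on $[0,1]^s$ with real weights and $\mathbb EN\le n$, where $N$, the nodes and the weights do not depend on $f$. Its RMSE is at least $9^{-q}n^{-1/2}/2$ for some $f$ with $V(f)\le1$ and $|f|\le1$.*

Part (a) shows that the exponent $3/4$ in (3) cannot be increased, whatever power of $D$ is allowed.

In part (b) we may take $s=q\lceil(2n)^{1/q}\rceil$ with $q$ fixed and arbitrarily large. Thus no family of such rules has RMSE at most $Cs^an^{-1/2-\delta}V(f)$ for any $a$ and any $\delta>0$. This applies in particular to all scrambled nets and randomized lattice rules.

### 2.5. Asymptotic normality

Let $\bar\mu$ and $S$ be the mean and sample standard deviation of $R$ independent copies of $Qf$, where $Q$ is the rule of Theorem 1 with pilot $f_K$. Put $\sigma^2=\operatorname{Var}(Qf)$ and $\tau=(D/k^3)^{1/2}$.

**Theorem 4.** *Let $R\to\infty$, and allow the spaces, $s$, $K$, $k$ and $f$ to depend on $R$. Suppose that $\Gamma(f_K)\le B$ and $\|f-f_K\|_4\le B\tau$ for a constant $B$.*

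*(a) If $R^{1/4}\sigma/\tau\to\infty$, then $\sqrt R(\bar\mu-\mu)/S\to\mathcal N(0,1)$ in distribution.*

*(b) With no condition on $\sigma$, the interval*
$$\bar\mu\pm R^{-1/2}\big(z_{\alpha/2}S+\tau R^{-1/8}\big)$$
*has asymptotic coverage at least $1-\alpha$, where $z_{\alpha/2}$ is the upper $\alpha/2$ normal quantile.*

The interval does not use $B$. With a total budget of $N=16RDk^2$ evaluations, its expected length is $O(D^{5/4}R^{1/4}N^{-3/4})$, and $R$ may grow arbitrarily slowly.

## 3. Background and Construction

A recursive $2$-fold split [5] divides a set into two cells of equal volume, divides each of these in the same way, and continues indefinitely. If the split is convergent, a sequence of bits selects nested cells shrinking to a point, and fair bits give a uniform point. The $4$-fold split of a triangle becomes a $2$-fold split when the subtriangles are grouped in pairs.

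We regard functions on $\mathcal X^{1:s}$ as functions of the bits. For $0\le t\le D$, a *prefix* $v\in\{0,1\}^t$ consists of the first $t$ bits of $\omega$. A *suffix* $y$ consists of all other bits, including those beyond depth $K$. We write $f(v,y)$ for the value of $f$, and call $f(\cdot,y)$ a *section*.

The algorithm maintains a sparse probability vector $w$ on prefixes. It starts with mass $1$ on the empty word. For $t=1,\dots,D$ it performs the following steps, always with fresh randomness.

1. **Split.** Replace each prefix $v$ in the support by $v0$ and $v1$, each with weight $w(v)/2$.

2. **Probe.** Draw independent uniform suffixes $Y_1,\dots,Y_k$. Evaluate $h(v,Y_l)$ for all $l$ and all $v$ in the support.

3. **Thin.** Do the following twice, using the same probes. Let $L=\{v:0<w(v)\le1/k\}$ and draw a standard Gaussian vector $G\in\mathbb R^L$. Let $z$ be the point nearest to $4G$ among those $z\in[-1,1]^L$ that satisfy
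$$\sum_{v\in L}w(v)z_v=0,\qquad\sum_{v\in L}w(v)z_v\,h(v,Y_l)=0\quad(1\le l\le k). \tag{5}$$
Replace $w(v)$ by $w(v)(1+z_v)$ for $v\in L$.

After step $D$, draw $n_v=\lceil k^2w(v)\rceil$ independent uniform points in the cell of each word $v$ in the support. Give each of them weight $w(v)/n_v$. These weighted points form $Q$.

Thinning keeps $w$ a probability vector, and it removes every prefix with $z_v=-1$.

## 4. Proof of Theorem 1

### 4.1. Supporting lemmas

The first lemma controls one round of thinning. Projecting a Gaussian vector to obtain a partial coloring is due to Rothvoss [24].

**Lemma 1.** *Let $U\subseteq\mathbb R^N$ be a subspace of codimension at most $q$. Let $z$ be the Euclidean projection of $4G$ onto $U\cap[-1,1]^N$, where $G$ is standard Gaussian. Then $z$ and $-z$ have the same law, and*
$$\mathbb E\,\#\{i:z_i=-1\}\ge0.4N-q/2.$$
*Moreover, for every $a\in\mathbb R^N$,*
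$$\mathbb E\langle a,z\rangle^2\le16|a|^2,\qquad\mathbb E\langle a,z\rangle^4\le C|a|^4.$$

The second lemma supplies a quadrature rule on the probes that is accurate for all prefixes at once. It uses the sample splitting of control functionals [21] and a leave-one-out argument of the kind in [29]. This rule appears only in the analysis.

**Lemma 2.** *Let $Y,Y_1,\dots,Y_k$ be independent and identically distributed, with $k$ even. Let $b$ be a measurable map into the unit ball of a Euclidean space. There is a vector $c=c(Y_1,\dots,Y_k)\in\mathbb R^k$ with $\mathbb E|c|^2\le3/k$ such that, for every square integrable $\phi$ and every vector $a$,*
$$\mathbb E\Big(\mathbb E\phi(Y)-\sum_{l=1}^kc_l\phi(Y_l)\Big)^2\le\frac{16}k\,\mathbb E\big(\phi(Y)-\langle a,b(Y)\rangle\big)^2+\frac{8|a|^2}{k^2}.$$

Both lemmas are proved in Appendix A.

### 4.2. Completing the proof of Theorem 1

*Unbiasedness.* Given the past and the current probes, each round of thinning preserves the mean of every weight, because $z$ is symmetric. The probes of step $t$ are independent of the weights just after the split. By induction, before and after each round of step $t$,
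$$\mathbb E\big(w(v)\mid Y_1,\dots,Y_k\big)=2^{-t}\qquad(v\in\{0,1\}^t). \tag{6}$$
Taking $t=D$ gives $\mathbb E\,Q\phi=\int\phi$.

*Cost.* Suppose that a round starts with $N$ prefixes. At most $k-1$ of them have weight above $1/k$. By Lemma 1 with $q=k+1$, the expected number left is at most
$$N-0.4(N-k+1)+(k+1)/2\le0.6N+k.$$
If $N_t$ is the size of the support after step $t$, it follows that
$$\mathbb EN_t\le0.72\,\mathbb EN_{t-1}+1.6k.$$
Hence $\mathbb EN_t\le6k$ for all $t$. Each step uses at most $12k^2$ evaluations on average. The expected number of nodes is at most $k^2+6k\le4k^2$. The total is at most $16Dk^2$.

*Variance.* Put $u_t(v)=\mathbb Ef(v,Y)$ for a uniform suffix $Y$, and follow the quantity $\sum_vw(v)u_t(v)$ through the algorithm. It starts at $\mu$ and is unchanged by splitting. A round of thinning changes it by
$$X=\sum_{v\in L}w(v)z_vu_t(v).$$
These $2D$ changes, followed by the change caused by the final sampling, are martingale differences. Their sum is $\hat\mu-\mu$, so their variances add.

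Fix $t$ and write $g(v,y)=\langle a_v,b(y)\rangle$ with $|a_v|\le\Gamma(g)$ and $|b(y)|\le1$. Take $c$ from Lemma 2 and define
$$r(v)=u_t(v)-\sum_{l=1}^kc_lf(v,Y_l).$$
Applying the lemma to $\phi=f(v,\cdot)$ and averaging over $v$ gives
$$\mathbb E\,2^{-t}\sum_vr(v)^2\le\frac{16}k\|f-g\|_2^2+\frac8{k^2}\Gamma(g)^2. \tag{7}$$

The vector $c$ is the same for all prefixes. The constraints (5) therefore imply
$$X=\sum_{v\in L}w(v)z_vr(v).$$
By Lemma 1 and the definition of $L$, the conditional variance of $X$ is at most
$$16\sum_{v\in L}w(v)^2r(v)^2\le\frac{16}k\sum_vw(v)r(v)^2.$$
The function $r$ depends only on the current probes. So (6) and (7) give
$$\mathbb EX^2\le\frac{256}{k^2}\|f-g\|_2^2+\frac{128}{k^3}\Gamma(g)^2.$$

The final sampling has conditional variance
$$\sum_v\frac{w(v)^2}{n_v}\operatorname{Var}(f\mid\omega=v)\le k^{-2}\sum_vw(v)\operatorname{Var}(f\mid\omega=v).$$
By (6), its expectation is at most $k^{-2}\,\mathbb E\operatorname{Var}(f\mid\omega)\le k^{-2}\|f-g\|_2^2$. Adding the $2D+1$ terms proves (2). $\square$

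## 5. Specific Domains and Integrands

We use two facts about $\gamma_2$.

- **(F1)** It does not increase when rows or columns are repeated, permuted, or multiplied by numbers in $[-1,1]$.
- **(F2)** If $M$ has at most $p$ distinct nonzero rows, or at most $p$ distinct nonzero columns, then $\gamma_2(M)\le\sqrt p\,\max|M_{vy}|$.

The first is immediate. For the second, represent each distinct nonzero row by a coordinate vector of $\mathbb R^p$ and each column by its $p$ entries, and rescale. The column case follows by transposition.

In each proof below we bound $\Gamma(f_K)$ and $\|f-f_K\|_4$. The corollary then follows from (3). On $[0,1]$ we use dyadic cells, represented by their right endpoints.

### 5.1. Proof of Corollary 1

Recall that $V(f)$ is the sum of the Vitali variations of $f$ on the faces of positive dimension containing $\mathbf 1=(1,\dots,1)$. Subtract a constant so that $f(\mathbf 1)=0$. On any finite product grid containing $\mathbf 1$, telescoping in each coordinate gives
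$$f(x)=\sum_y\nu(y)1\{x\le y\},\qquad\sum_y|\nu(y)|\le V(f). \tag{8}$$
Here $y$ runs over the grid. Up to sign, $\nu(y)$ is the mixed forward difference of $f$ at $y$ in the coordinates with $y_j<1$.

Consider an unfolding of the discretized function $\prod_i1\{x_i\le y_i\}$ whose cut falls in coordinate $j$. The factors with $i<j$ depend only on the row, and those with $i>j$ only on the column. For the $j$-th factor, every row is identically $0$ or identically $1$, except possibly the row of the cell containing $y_j$. By (F1) and (F2), the unfolding has norm at most $\sqrt2$. Hence $\Gamma(f_K)\le\sqrt2\,V(f)$.

Now fix $u\in(0,1)^s$ and let $I$ be uniform on $\{1,\dots,2^K\}^s$. Apply (8) on a grid containing all points $2^{-K}I$ and $2^{-K}(I-u)$. Each indicator in (8) differs at these two points with probability at most $s2^{-K}$. Minkowski's inequality, followed by averaging fourth powers over $u$, gives
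$$\|f-f_K\|_4\le V(f)(s2^{-K})^{1/4}\le V(f)\,n^{-3/4}.\qquad\square$$

### 5.2. Proof of Corollary 2

By convexity it suffices to bound both norms for one half-space. The representative points are affine functions of the bits. Each unfolding therefore has the form $1\{\alpha(v)+\alpha'(y)\ge0\}$.

Sort the columns by decreasing $\alpha'(y)$. Each row becomes the indicator of an initial segment, which is a disjoint union of dyadic blocks with at most one block of each size. For a fixed size the blocks partition the columns, so the corresponding matrix factors through coordinate vectors and has norm at most $1$. Thus $\Gamma(f_K)\le(D+1)B$.

Group the cells of side $2^{-K}$ into diagonals in the direction $(\operatorname{sign}\theta_j)_j$, with $\operatorname{sign}0=1$. There are at most $s2^{K(s-1)}$ diagonals. Along each one, the ranges of $\theta\cdot x$ on successive closed cells are adjacent intervals. So the indicator is nonconstant on at most one cell of each diagonal. It follows that $\|f-f_K\|_4\le B(s2^{-K})^{1/4}\le Bn^{-3/4}$. $\square$

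### 5.3. Proof of Corollary 3

Consider one product, and a cut after $l$ bits of coordinate $j$. By (F1), only the $j$-th factor matters. Its matrix has $2^l$ rows, and each row is a constant in $[-1,1]$ plus a remainder bounded by $C_0\Lambda2^{-l/2}$. By (F2) its norm is at most $1+C_0\Lambda$. Therefore
$$\Gamma(f_K)\le B(1+C_0\Lambda),\qquad\|f-f_K\|_\infty\le BsC_0\Lambda2^{-K/2}\le BC_0\Lambda\,n^{-3/2}.\qquad\square$$

## 6. Proof of Theorem 2

We replace the projections by a short random walk, in the spirit of Lovett and Meka [19]. Each move requires an approximate solution of a regularized linear system. Write $\|M\|_*$ for the sum of the singular values of $M$, and $\preceq$ for the positive semidefinite order.

**Lemma 3.** *Let $M$ have at most $k$ rows and columns, with $\|M\|_*\le k$, and put $H=I+MM^T$. A randomized procedure builds a symmetric linear operator $Z$ such that $\frac12H^{-1}\preceq Z\preceq H^{-1}$ with probability at least $1-k^{-5}$. Building $Z$, and applying it to a vector, each take $O(k^2\log^8k)$ operations.*

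Solvers of this kind, based on recursive preconditioning, are due to Dereziński and Sidford [7]. Appendix B proves the version needed here.

### 6.1. The fast thinning step

Rescale so that $B=1$, and put
$$\eta=k^{-3},\qquad\delta^{-2}=32\log k,\qquad T=\lceil1024\,\delta^{-2}\log(2k^2)\rceil.$$
Before probing, divide the $N$ current prefixes into $J=\lceil N/k\rceil$ blocks of size at most $k$. After probing, make the following move $T$ times in each block.

1. Let $A$ be the set of prefixes in the block with $\eta\le w(v)\le1/k$, and let $w_A$ be their weights. Put $M=(k\,w(v)g(v,Y_l))_{v\in A,\,l\le k}$ and build $Z$ by Lemma 3.

2. Draw independent fair signs $\xi\in\{-1,1\}^A$ and set
$$Z_0=Z-\frac{Zw_Aw_A^TZ}{w_A^TZw_A},\qquad z=\delta Z_0\xi.$$
If the denominator vanishes, set $z=0$.

3. If $\max_v|z_v|\le1/2$, accept the move and replace $w(v)$ by $w(v)(1+z_v)$ on $A$.

Then merge the prefixes of the block whose weights are below $\eta$. One of them is chosen with probability proportional to its weight and receives their total weight.

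Since $Z_0w_A=0$, the mass $m$ of a block never changes. Each move is symmetric in $\xi$, even if the solver fails, and merging preserves expected weights. So (6) holds throughout, and $Q$ is an unbiased probability measure.

Factor $M$ through the vectors $k\,w(v)a_v$ and $b(Y_l)$. The product of the two Frobenius norms bounds $\|M\|_*$, so
$$\|M\|_*\le\Big(k^2\sum_{v\in A}w(v)^2\Big)^{1/2}k^{1/2}\le k\sqrt m. \tag{9}$$
In particular Lemma 3 applies.

### 6.2. Cost

Suppose that the solver succeeds. Then $0\preceq Z_0\preceq Z\preceq H^{-1}\preceq I$. By (9), at most $k\sqrt m$ singular values of $M$ exceed $1$. By interlacing, $Z_0$ has at least $|A|-k\sqrt m-1$ eigenvalues that are at least $1/4$.

The rows of $Z_0$ have norm at most $1$. By Hoeffding's inequality the move is rejected with probability at most $2k\exp(-1/(8\delta^2))\le k^{-2}$. Since $|z|^2\le\delta^2k$,
$$\mathbb E_\xi\big(|z|^21\{\text{accept}\}\big)\ge\delta^2\big(\operatorname{tr}Z_0^2-1/k\big)\ge\frac{\delta^2}{16}\big(|A|-k\sqrt m-2\big).$$

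Let $A_0$ be the initial value of $A$, and define
$$\Phi=\sum_{v\in A_0}\log\big(2w(v)/\eta\big).$$
These weights never fall below $\eta/2$, so $\Phi\ge0$. Initially $\Phi\le|A_0|\log(2k^2)$.

For $|x|\le1/2$ we have $\log(1+x)\le x-x^2/4$. By symmetry, the expected decrease of $\Phi$ in a move is nonnegative whether or not the solver succeeds. Success has probability at least $1/2$, so the expected decrease is at least $\delta^2(|A|-k\sqrt m-2)/128$.

The set $A$ can only shrink. Summing over the $T$ moves shows that its final value $A_T$ satisfies
$$\mathbb E|A_T|\le|A_0|/8+k\sqrt m+2.$$
The block masses sum to $1$, so their square roots sum to at most $\sqrt J$. Fewer than $k$ weights exceed $1/k$, and there are at most $J$ merged prefixes. The expected number of survivors is therefore at most
$$N/8+k\sqrt J+3J+k\le N/4+6k,$$
where we used $\sqrt J\le J/16+4$, $J\le N/k+1$ and $k\ge48$.

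It follows that $\mathbb EN_t\le12k$ and $\mathbb EJ\le25$ at every step. Since $T=O(\log^2k)$, the stated cost follows from Lemma 3.

### 6.3. Variance

Use the martingale of Section 4.2 with $f=g$, and let $c$ and $r$ be as there. Put $a=(w(v)u_t(v))_{v\in A}$. When the solver succeeds, a move has conditional variance at most
$$\delta^2|Z_0a|^2\le\delta^2a^TH^{-1}a=\delta^2\min_\beta\big\{|a-M\beta|^2+|\beta|^2\big\}.$$
Choosing $\beta=c/k$ bounds this by
$$\delta^2\Big(\frac1k\sum_{v\in A}w(v)r(v)^2+\frac{|c|^2}{k^2}\Big).$$

Sum over the blocks and the $T$ moves. We use (6), (7), the bound $\mathbb E|c|^2\le3/k$, and the independence of $J$ and $c$. The expected total for step $t$ is at most
$$\delta^2T(8+3\,\mathbb EJ)k^{-3}\le Ck^{-3}\log k.$$

Since $|u_t|\le1$, solver failures add at most $25Tk^{-5}$. Each merge moves mass at most $k^{-2}$, so merging adds at most $Ck^{-4}$. The final sampling does not affect a step function. Summing over $t$ completes the proof. $\square$

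## 7. Proof of Theorem 3

For (a) we use Bakhvalov's averaging method [2]. Choose $p\le D$ with $2n\le2^p<4n$. Let $g$ depend only on the first $p$ bits, with independent values $\pm2^{-p/4}$ given by fair signs. Each unfolding has at most $2^{p/2}$ distinct rows or at most $2^{p/2}$ distinct columns. Hence $\Gamma(g)\le1$ by (F2).

Given everything the algorithm has seen, the unobserved signs are still independent and fair. Their expected number is at least $2^p-n\ge2^{p-1}$. The mean squared error, averaged over $g$, is therefore at least
$$2^{p-1}\cdot2^{-p/2}\cdot2^{-2p}\ge n^{-3/2}/16.$$

For (b) we adapt the Gram matrix argument of Dick [9] to random signed rules. Choose $2n$ distinct subsets $E\subseteq\{1,\dots,s\}$ of size $q$, and put
$$\chi_E(x)=\prod_{j\in E}\big(1-2\cdot1\{x_j\le1/2\}\big).$$
These functions are orthonormal, and $V(\chi_E\chi_F)=3^{|E\triangle F|}-1\le9^q$.

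The matrix $W_{EF}=\sum_iw_i\chi_E(x_i)\chi_F(x_i)$ has rank at most $N$. Its squared Frobenius distance from the identity is therefore at least $2n-N$, which has expectation at least $n$. So one of the $4n^2$ entries of $W-I$ has mean square at least $1/(4n)$. That entry is the integration error for $\chi_E\chi_F$. Take $f=9^{-q}\chi_E\chi_F$. $\square$

## 8. Proof of Theorem 4

We first show that
$$\mathbb E(Qf-\mu)^4\le CB^4\tau^4. \tag{10}$$
Put $g=f_K$ and use the martingale of Section 4.2 for $g$. Let $\pi$ be the weights just after the split in step $t$, and define
$$\Delta=\min_{c\in\mathbb R^k}\sum_v\pi(v)\Big(u_t(v)-\sum_lc_lg(v,Y_l)\Big)^2.$$

Let $\Delta'$ and $\Delta''$ be the same minima using only the first $k/2$ probes and only the last $k/2$ probes. Given $\pi$ they are independent, and by Lemma 2 each has mean at most $32B^2/k^2$. Since $\Delta^2\le\Delta'\Delta''$, we get $\mathbb E\Delta^2\le CB^4k^{-4}$.

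At the start of either round we have $w\le2\pi$, and $w\le1/k$ on $L$. Using the minimizing $c$ together with (5) and Lemma 1, each martingale difference satisfies
$$\mathbb EX^4\le Ck^{-2}\,\mathbb E\Delta^2\le CB^4k^{-6}.$$
Burkholder's inequality and the Cauchy–Schwarz inequality give
$$\mathbb E\Big(Qg-\int g\Big)^4\le C\,\mathbb E\Big(\sum X^2\Big)^2\le CD^2B^4k^{-6}.$$
Applying (4) to $f-g$ now proves (10).

Under the condition in (a), (10) gives $\mathbb E(Qf-\mu)^4/(R\sigma^4)\to0$. This is Lyapunov's condition. It also implies $S^2/\sigma^2\to1$ in probability, by Chebyshev's inequality. Part (a) follows from Slutsky's lemma.

For (b), divide the indices according to whether $\sigma\ge\tau R^{-1/5}$. Where this holds, (a) applies. Elsewhere Chebyshev's inequality bounds the probability of missing $\mu$ by $\sigma^2R^{1/4}/\tau^2\le R^{-3/20}$. $\square$

## 9. Discussion

For functions of bounded Hardy–Krause variation, the barrier at $n^{-1/2}$ in high dimensions comes from fixing the rule before seeing the integrand. Once the rule may depend on $f$, the barrier can be passed while keeping unbiasedness, positive weights, nearly linear cost and confidence intervals.

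The results have limits. The bound (1) improves on $V(f)n^{-1/2}$ only when $n$ exceeds a constant multiple of $(s\log n)^5$. We have not optimized the constants or run numerical experiments. For fixed $s$ and large enough $n$, the bounds for nets are better than (1). Theorem 4 concerns an average of replicates, and we do not claim normality of a single run.

The exponent $3/4$ is proved optimal for the unit ball of $\Gamma$, but not for the smaller Hardy–Krause class. If computation is ignored, the noiseless regression bounds of [27], used to build a control variate, suggest an exponent of $1$ for that class. We do not know whether a polynomial-time algorithm can exceed $3/4$ there.

## Appendix A. Proofs of the Supporting Lemmas for Theorem 1

### A.1. Proof of Lemma 1

The projection $\Pi$ onto the symmetric polytope $U\cap[-1,1]^N$ is odd and $1$-Lipschitz. Hence $z$ is symmetric, and $\langle a,z\rangle$ is a centered $4|a|$-Lipschitz function of $G$. The Gaussian Poincaré inequality gives the second moment bound. Gaussian concentration gives the fourth.

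To count the coordinates equal to $-1$, we use the divergence formula familiar from shape-restricted regression [20]. For a face $F$, the points projected into its relative interior form the sum of that relative interior and the normal cone of $F$. This set is convex, so its boundary has measure zero. On it, $\Pi$ agrees with projection onto the affine hull of $F$. Thus, for almost every $x$, $\operatorname{div}\Pi(x)$ is the dimension of the smallest face containing $\Pi(x)$.

If $s_0$ coordinates of $z$ equal $\pm1$, that face has dimension at least $N-s_0-q$. Gaussian integration by parts gives
$$4(N-\mathbb Es_0-q)\le4\,\mathbb E(\operatorname{div}\Pi)(4G)=\mathbb E\langle G,z\rangle\le\sum_i\mathbb E|G_i|\le0.8N.$$
So $\mathbb Es_0\ge0.8N-q$. By symmetry, the expected number of coordinates equal to $-1$ is $\mathbb Es_0/2$. $\square$

### A.2. Proof of Lemma 2

Put $m=k/2$, $b_l=b(Y_l)$ and $\Sigma=I+\sum_{l\le m}b_lb_l^T$. Ridge regression on the first $m$ points gives the predictor
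$$\hat\phi(y)=\sum_{l\le m}\alpha_l(y)\phi(Y_l),\qquad\alpha_l(y)=b_l^T\Sigma^{-1}b(y).$$
Define
$$c_l=\mathbb E_Y\alpha_l(Y)-\frac1m\sum_{i>m}\alpha_l(Y_i)\quad(l\le m),\qquad c_l=\frac1m\quad(l>m).$$
This vector does not depend on $\phi$. We have
$$|\alpha(y)|^2=b(y)^T\Sigma^{-1}(\Sigma-I)\Sigma^{-1}b(y)\le1/4,$$
so $\mathbb E|c|^2\le1/(4m)+1/m\le3/k$.

By construction,
$$\sum_lc_l\phi(Y_l)=\mathbb E_Y\hat\phi(Y)+\frac1m\sum_{i>m}\big(\phi-\hat\phi\big)(Y_i).$$
Given the first $m$ points, this is an unbiased estimate of $\mathbb E\phi(Y)$. Its mean squared error is at most $m^{-1}\mathbb E(\phi(Y)-\hat\phi(Y))^2$.

To bound the last expectation, consider $Y_1,\dots,Y_{m+1}$. Let $P$ have rows $b_i^T$, let $\varphi$ be the vector of values $\phi(Y_i)$, and put $W=(I+PP^T)^{-1}$. Let $e_i$ be the residual at $Y_i$ of the ridge predictor fitted to the other $m$ points. Block inversion gives
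$$e_i=(W\varphi)_i/W_{ii},\qquad1/W_{ii}\le1+|b_i|^2\le2.$$
The operator norms of $W$ and $WP$ are at most $1$ and $1/2$. Therefore
$$\sum_{i=1}^{m+1}e_i^2\le4|W\varphi|^2\le8|\varphi-Pa|^2+2|a|^2.$$
By exchangeability,
$$\mathbb E\big(\phi(Y)-\hat\phi(Y)\big)^2\le8\,\mathbb E\big(\phi(Y)-\langle a,b(Y)\rangle\big)^2+\frac{2|a|^2}{m+1}.$$
Dividing by $m=k/2$ proves the lemma. $\square$

## Appendix B. Proof of Lemma 3

Put $\ell=\log k$. We use two standard tools.

*Chebyshev iteration.* Let $H$ be positive definite, and let $Z'$ be symmetric with $\lambda H^{-1}\preceq Z'\preceq\kappa\lambda H^{-1}$ for known $\lambda,\kappa$. Approximating $1/x$ on $[\lambda,\kappa\lambda]$ gives a polynomial $p$ of degree $O(\sqrt\kappa\log(2/\epsilon))$ such that
$$(1-\epsilon)H^{-1}\preceq p(Z'H)Z'\preceq H^{-1}.$$
The operator $p(Z'H)Z'$ is symmetric. Applying it takes $O(\deg p+1)$ applications of $H$ and $Z'$.

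*Hadamard sketches* [1]. Let $m\le2k$ be a power of two. Multiply the rows of the orthogonal $m\times m$ Hadamard matrix by independent fair signs. Form an $m\times q$ matrix $\Omega$ by sampling $q$ of its columns uniformly with replacement and scaling by $\sqrt{m/q}$.

There is an absolute $c_0>0$ with the following property. If $F$ has $m$ columns and at most $m$ rows, and $\|F\|_*\le c_0q/\ell^2$, then with probability at least $1-k^{-8}$,
$$\tfrac12(I+FF^T)\preceq I+F\Omega\Omega^TF^T\preceq\tfrac32(I+FF^T),\qquad\|F\Omega\|_*\le C\sqrt\ell\,\|F\|_*. \tag{11}$$

To see this, put $F_0=(I+FF^T)^{-1/2}F$. Its operator norm is at most $1$, and its squared Frobenius norm is at most $\|F\|_*$. Apply Hoeffding's inequality to each row of $F_0$ and each right singular vector of $F$. With probability at least $1-k^{-9}$ over the signs, the signed Hadamard transform of every such vector $x$ has all entries at most $C|x|\sqrt{\ell/m}$ in absolute value.

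On this event, the singular value decomposition of $F$ gives the second part of (11). Also, given the signs, the columns of $F_0\Omega$ are independent and have squared norms at most $Cc_0/\ell$. The sum of their outer products has mean $F_0F_0^T\preceq I$. By the matrix Bernstein inequality [28], this sum deviates from its mean by more than $1/2$ in operator norm with probability at most $2m\exp(-\ell/(Cc_0))$. A small $c_0$ gives the first part of (11).

*The recursion.* Pad $M$ with zeros so that it is $m\times m$, where $m$ is a power of two and $k\le m<2k$. At the end we restrict $Z$ to the original coordinates. We construct $Z$ recursively for all square matrices whose order $m\le2k$ is a power of two and which satisfy $\|M\|_*\le m$.

Let $\rho$ be a power of two of order $\ell^4$, fixed below. If $m\le\rho$, invert $H$ directly. Otherwise put $q=m/\rho$ and $\theta=C_1\rho\ell^3$. With independent sketches $\Omega$ and $\Omega'$, form
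$$M_1=M\Omega/\theta,\qquad M_2=M_1^T\Omega'.$$
For a large absolute $C_1$, (11) applies first to $M/\theta$ and then to $M_1^T$. It gives $\|M_1\|_*\le q$ and $\|M_2\|_*\le q$. The construction then has three stages.

1. Apply the recursion to the $q\times q$ matrix $M_2$. By (11), the result approximates $(I+M_1^TM_1)^{-1}$ within a constant factor. With $O(\ell)$ Chebyshev steps we obtain $Z_1$ such that
$$(1-\epsilon)(I+M_1^TM_1)^{-1}\preceq Z_1\preceq(I+M_1^TM_1)^{-1},\qquad\epsilon=\frac1{1+q^2}.$$

2. Put $H_1=I+M_1M_1^T$. The Woodbury identity and the bound $H_1\preceq(1+q^2)I$ give
$$H_1^{-1}\preceq I-M_1Z_1M_1^T\preceq H_1^{-1}+\epsilon I\preceq2H_1^{-1}.$$

3. By (11), $H/(2\theta^2)\preceq H_1\preceq\frac32H$. So $O(\theta)$ Chebyshev steps with $Z'=I-M_1Z_1M_1^T$ produce $Z$ with $\frac12H^{-1}\preceq Z\preceq H^{-1}$.

The cost $a(m)$ of applying $Z$ satisfies
$$a(m)\le C_2\rho\ell^4\big(m^2+a(m/\rho)\big),$$
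with $C_2$ independent of $\rho$. Choose $\rho$ to be the least power of two that is at least $2C_2\ell^4$. Induction gives $a(m)\le2C_2\rho\ell^4m^2=O(m^2\ell^8)$.

Building the operator takes fast Hadamard transforms at each level and one inversion of order at most $\min(\rho,2k)$, which is within the same bound. There are at most $2\log_2(2k)$ sketches, so all of them succeed with probability at least $1-k^{-5}$. $\square$
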